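\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\umdim}{\overline{\mathrm{mdim}}_{\mathrm M}}
\newcommand{\lmdim}{\underline{\mathrm{mdim}}_{\mathrm M}}
\newcommand{\urdim}{\overline{\mathrm{rdim}}}
\newcommand{\lrdim}{\underline{\mathrm{rdim}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A double variational principle without markers]{A double variational principle for amenable group actions without markers}
\author{Claude}
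\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every action of a countably infinite amenable group, the minimum over compatible metrics of the supremum of the rate distortion dimensions of invariant measures equals the minimum over compatible metrics of the metric mean dimension. The upper and lower versions give the same value, and one metric attains all the minima. Lindenstrauss and Tsukamoto obtained these equalities for $\Z$-actions with the marker property.
\end{abstract}

\maketitle

\section{Introduction}

Topological entropy measures the growth of the number of distinguishable orbits of a dynamical system. The classical variational principle identifies it with the supremum of the entropies of the invariant measures.

Systems of infinite entropy call for other invariants. Gromov \cite{Gr} introduced the mean dimension $\mdim(X,G)$. Lindenstrauss and Weiss \cite{LW} introduced the upper and lower metric mean dimensions, which depend on a metric $d$ and bound mean dimension from above. On the side of measures one has the rate distortion function $R_\mu(d,\e)$. Under a mild growth condition on $d$, Lindenstrauss and Tsukamoto \cite{LT18} for $\Z$, and Chen, Dou and Zheng \cite{CDZ} for amenable groups, proved that
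\begin{equation}\label{eq:vp}
\umdim(X,G,d)=\limsup_{\e\to0}\frac{\sup_\mu R_\mu(d,\e)}{|\log\e|}.
\end{equation}

In \eqref{eq:vp} the measure changes with the scale. A principle of the classical type would take the limit first, which leads to the rate distortion dimensions $\urdim(d,\mu)$ and $\lrdim(d,\mu)$ originating in \cite{KD}. Velozo and Velozo \cite[Section 6]{VV} and Lindenstrauss and Tsukamoto \cite[Problem 1.3]{LT19} asked when the limit and the supremum can be exchanged. For a fixed metric the exchange may fail \cite[Example 1.4]{LT19}, so Lindenstrauss and Tsukamoto proposed to optimize over the metric as well. We recall their result. A homeomorphism $T$ of $X$ has the \emph{marker property} if for each $N$ there is an open set $U$ whose iterates cover $X$ and which is disjoint from $T^{-1}U,\dots,T^{-N}U$.

\begin{theorem}[Theorems 1.1 and 3.12 of \cite{LT19}]\label{thm:LT}
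For a $\Z$-action with the marker property, the four quantities
\begin{equation}\label{eq:four}
\begin{gathered}
\min_d\sup_\mu\lrdim(d,\mu),\qquad \min_d\sup_\mu\urdim(d,\mu),\\
\min_d\lmdim(X,\Z,d),\qquad \min_d\umdim(X,\Z,d)
\end{gathered}
\end{equation}
are equal, and their common value is $\mdim(X,\Z)$.
\end{theorem}

They singled out the removal of the marker property as the main open problem of the subject \cite[Problems 1.5 and 1.6]{LT19}. The property excludes periodic points, and it also fails for some free actions \cite{Shi,TTY}. Theorem \ref{thm:LT} was extended to $\Z^k$-actions with the marker property in \cite{HY}. The strongest result we know is due to Gutman, Pessil and Wang, and uses Meyerovitch's dynamical dimension $\dim(X,G)$ \cite{Mey}.

\begin{theorem}[(1.3) and Corollary E of \cite{GPW}]\label{thm:GPW}
The conclusion of Theorem \ref{thm:LT} holds for every $\Z$-action with $\mdim(X,\Z)=\dim(X,\Z)$.
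\end{theorem}

Theorem \ref{thm:LT} makes two assertions: a variational identity, and a computation of its value. In all of these works the identity is obtained by comparing each side with mean dimension. In this paper we prove the identity directly, and with no hypothesis on the system: \emph{for every action of every countably infinite amenable group, the four minima in \eqref{eq:four} exist, are equal, and are attained by one metric} (Theorem \ref{thm:main}). This solves the exchange problem for the optimal metric. For the upper rate distortion dimension, ergodic measures suffice (Theorem \ref{thm:erg}).

We give a metric-free description of the common value, but we do not determine when it equals the mean dimension. Our theorem shows that for each individual system, Problem 1.5 of \cite{LT19}, Problem 1.6, and the variant of the latter for lower metric mean dimension have the same answer. It also extends Theorem \ref{thm:GPW} to all countably infinite amenable groups, and so covers all actions with the uniform Rokhlin property (Corollary \ref{cor:urp}).

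Our averaging step resembles the main device of \cite{CDZ}, which goes back to \cite{LT18} and to Misiurewicz \cite{Mis}. There, a channel that is efficient on a finite window is spread over a F{\o}lner set and averaged over its positions, and convexity and subadditivity show that nothing is lost. We average perturbations of a map $X\to\R^k$, in place of channels. Markers are normally used to decide where on an orbit a perturbation acts, whereas an averaged perturbation acts everywhere at once. The difficulty is that an average of maps of low rank need not have low rank. We therefore move in small steps along gradient fields whose derivative is $-\Id$ plus a positive semidefinite matrix of small \emph{trace}. This condition survives averaging.

Several ingredients are borrowed. The fields are the mean shift fields of \cite{FH}. The relation between estimation error in Gaussian noise and information dimension is that of Wu and Verd\'u \cite{WV}. Bounding dimension by contraction of volume is an idea of Douady and Oesterl\'e \cite{DO}. Our measure of size is the Wills functional, in its coding interpretation \cite{Mou}. The final metric is built by successive approximation, as in \cite[Section 5]{LT19}. For other approaches to the exchange problem, which keep the metric and change the entropy function, see \cite{CP}.

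Section 2 contains the averaging lemma. Section 3 introduces the dimensions and the vector fields. Section 4 proves the double variational principle, and Section 5 treats ergodic measures and mean dimension.

\section{Amenable groups and preliminary averaging lemmas}

Throughout, $G$ is a countably infinite amenable group acting continuously on a nonempty compact metrizable space $X$. We fix a F{\o}lner sequence $\{F_m\}$, so that $|gF_m\triangle F_m|=o(|F_m|)$ for each $g\in G$. Let $M(X,G)$ be the set of invariant Borel probability measures. Limits of empirical measures along $\{F_m\}$ are invariant. Hence every bounded upper semicontinuous function $\varphi$ satisfies
\begin{equation}\label{eq:birk}
\limsup_{m\to\infty}\ \sup_{x\in X}\frac1{|F_m|}\sum_{g\in F_m}\varphi(gx)\le\sup_{\mu\in M(X,G)}\int\varphi\,d\mu .
\end{equation}

Put $I=[-1,1]$. An \emph{observable} is a continuous map $f:X\to I^k$. The letter $C$ denotes a constant depending only on $k$, which may change from line to line. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the supremum over points and coordinates, and
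$$\|f\|_2=\sup_{\mu\in M(X,G)}\Big(\int|f|^2d\mu\Big)^{1/2}.$$
A \emph{window} is a nonempty finite set $F\subset G$. We always write $n=|F|$ and $f^F(x)=(f(gx))_{g\in F}$.

Scales are measured logarithmically. For $\ell\ge0$, an \emph{$\ell$-cube} is a half-open cube of the standard grid of side $e^{-\ell}$. We denote by $\gamma_\ell$ the centered Gaussian density with covariance $e^{-2\ell}\Id$, on whichever Euclidean space is in use. Let $N(f,F,\ell)$ be the number of $\ell$-cubes of $(\R^k)^F$ that meet $f^F(X)$, and let
$$Z(f,F,\ell)=\int_{(\R^k)^F}\sup_{x\in X}\gamma_\ell\big(z-f^F(x)\big)\,dz .$$
Define
$$S(f,\ell)=\limsup_{m\to\infty}\frac{\log N(f,F_m,\ell)}{|F_m|},\qquad
P(f,\ell)=\limsup_{m\to\infty}\frac{\log Z(f,F_m,\ell)}{|F_m|}.$$

\begin{lemma}\label{lem:basic}
Let $f,f':X\to I^k$ be observables and $0\le\ell\le\ell'$.
\begin{enumerate}
\item $|S(f,\ell)-P(f,\ell)|\le C$ and $S(f,\ell)\le k\ell+C$.
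\item If $\|f'(x)-f'(x')\|_\infty\le\|f(x)-f(x')\|_\infty+2e^{-\ell}$ for all $x,x'$, then $S(f',\ell)\le S(f,\ell')+C$.
\item $Z(f,F,\ell')\le e^{kn(\ell'-\ell)}Z(f,F,\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Q$ is an $\ell$-cube and $y\in Q$, then
\begin{equation}\label{eq:cube}
\int_Q\gamma_\ell(z-y)\,dz\ge(2\pi e)^{-kn/2}.
\end{equation}
Also $\int\sup_{y\in Q}\gamma_\ell(z-y)\,dz\le2^{kn}$, and at most $(4e^\ell)^{kn}$ cubes meet $(I^k)^F$. This proves (1). In (2), the points sent by $f^F$ into one $\ell'$-cube are sent by $(f')^F$ into at most $4^{kn}$ $\ell$-cubes. Item (3) follows from $\gamma_{\ell'}\le e^{kn(\ell'-\ell)}\gamma_\ell$.
\end{proof}

The next lemma turns a perturbation that is small on average into one that is uniformly small.

\begin{lemma}\label{lem:clip}
Let $L$ be sufficiently large in terms of $k$, and let $\|f'-f\|_2\le e^{-\sqrt L/2}$. Let $f''(x)$ be the point nearest to $f'(x)$ in the cube $f(x)+[-\eta,\eta]^k$, where $\eta=e^{-\sqrt L/8}$. Then $f''$ is an observable, $\|f''-f\|_\infty\le\eta$, and
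$$S(f'',\ell)\le S(f',\ell)+2+\ell/L\qquad(\ell\ge0).$$
\end{lemma}
\begin{proof}
Each coordinate of $f''$ lies between the corresponding coordinates of $f$ and $f'$. Apply \eqref{eq:birk} to $|f'-f|^2$. Uniformly in $x$, the set of $g\in F_m$ with $f''(gx)\ne f'(gx)$ has at most $(e^{-3\sqrt L/4}+o(1))|F_m|$ elements. The cube containing $(f'')^{F_m}(x)$ is determined by the cube containing $(f')^{F_m}(x)$, this set, and the cubes at its sites. Thus $S(f'',\ell)\le S(f',\ell)+\log2+e^{-3\sqrt L/4}k(\ell+\log4)$.
\end{proof}

We call $\beta\in C(X)$ an \emph{$(f,\ell)$-length} if
$$\limsup_{m\to\infty}\frac1{|F_m|}\log\int\sup_{x\in X}\Big[e^{-\sum_{g\in F_m}\beta(gx)}\,\gamma_\ell\big(z-f^{F_m}(x)\big)\Big]dz\le0 .$$
A constant $c$ is an $(f,\ell)$-length exactly when $P(f,\ell)\le c$. By \eqref{eq:birk}, every $(f,\ell)$-length satisfies
\begin{equation}\label{eq:Pbeta}
P(f,\ell)\le\sup_{\mu\in M(X,G)}\int\beta\,d\mu.
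\end{equation}
An \emph{$(f,\ell)$-code} for $\beta$ on the window $F$ is a Borel function $\rho\ge0$ on $(\R^k)^F$ such that $\int\rho\le1$ and
$$\gamma_\ell\big(z-f^F(x)\big)\le e^{n\beta(x)}\rho(z)\qquad\text{for all }x,z.$$
Integrating shows that a function with a code is nonnegative. If $\beta$ is a length and $\e>0$, then for $F=F_m$ with $m$ large the function $\bar\beta+\e$ has a code on $F$, where $\bar\beta(x)=\frac1n\sum_{g\in F}\beta(gx)$. This is immediate from the definition.

We use Finner's generalization of H\"older's inequality \cite{Fi}. Let $A_i$ be subsets of a finite set $W$, with weights $\theta_i\ge0$ such that $\sum_{i:u\in A_i}\theta_i=1$ for each $u\in W$. Then nonnegative Borel functions $\rho_i$ on $(\R^k)^{A_i}$ satisfy
\begin{equation}\label{eq:finner}
\int_{(\R^k)^W}\prod_i\rho_i(z|_{A_i})^{\theta_i}\,dz\le\prod_i\Big(\int\rho_i\Big)^{\theta_i}.
\end{equation}

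Let $v$ be a continuous vector field on $(\R^k)^F$ and $0\le\tau<1$. The \emph{averaged perturbation} of $f$ is
\begin{equation}\label{eq:pert}
f'(x)=f(x)+\frac\tau n\sum_{g\in F}v\big(f^F(g^{-1}x)\big)_g .
\end{equation}
If $y+v(y)\in(I^k)^F$ for all $y\in f^F(X)$, then $f'$ is again an observable. By the Cauchy--Schwarz inequality and invariance,
\begin{equation}\label{eq:disp}
\|f'-f\|_2\le\tau\sup_{y\in f^F(X)}|v(y)|/\sqrt n .
\end{equation}

\begin{lemma}[Averaging lemma]\label{lem:avg}
Let $f'$ be given by \eqref{eq:pert}. Let $w$ be a $C^1$ vector field on $(\R^k)^F$ whose derivative is symmetric and satisfies $Dw\ge-\Id$. Let $\beta\in C(X)$, and let $\rho\ge0$ be Borel with $\int\rho\le1$. Suppose that for all $x$ and $z$, with $y=f^F(x)$,
\begin{equation}\label{eq:local}
\gamma_\ell(z-y)\exp\Big(\tau\dv w(z)-\tau e^{2\ell}\big\langle z-y,\,w(z)-v(y)\big\rangle\Big)\le e^{n\beta(x)}\rho(z).
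\end{equation}
Then $\beta$ is an $(f',\ell)$-length. In particular (take $\tau=0$), a function having an $(f,\ell)$-code on some window is an $(f,\ell)$-length.
\end{lemma}
\begin{proof}
Put $V=F_m$, $H=F^{-1}V$ and $W=FH\supset V$. Both $|H\triangle V|$ and $|W\setminus V|$ are $o(|V|)$. For $u\in W$ let $c_u=\frac1n\#\{h\in H:u\in Fh\}$. Then $c_u\le1$, with equality on $V$.

For $z\in(\R^k)^W$ and $h\in H$ write $z^h=(z_{gh})_{g\in F}$, and let $\iota_h$ be the adjoint of $z\mapsto z^h$. For $y=f^W(x)$ we have $y^h=f^F(hx)$. Define
$$\Psi(z)=z+\frac\tau n\sum_{h\in H}\iota_hw(z^h),\qquad y'(x)=y+\frac\tau n\sum_{h\in H}\iota_hv(y^h).$$
Note that $y'(x)|_V=(f')^V(x)$. The matrix $D\Psi$ is symmetric and at least $(1-\tau)\Id$, so $\Psi$ is a diffeomorphism of $(\R^k)^W$. Using $t\le e^{t-1}$ for the eigenvalues of $D\Psi$, and expanding the square, we get
\begin{gather*}
\det D\Psi(z)\le\exp\Big(\frac\tau n\sum_{h\in H}\dv w(z^h)\Big),\\
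|\Psi(z)-y'(x)|^2\ge|z-y|^2+\frac{2\tau}n\sum_{h\in H}\big\langle z^h-y^h,\,w(z^h)-v(y^h)\big\rangle .
\end{gather*}
Moreover
$$\gamma_\ell(z-y)=\prod_{h\in H}\gamma_\ell(z^h-y^h)^{1/n}\prod_{u\in W}\gamma_\ell(z_u-y_u)^{1-c_u}.$$
Write $\sup_{t\in I^k}\gamma_\ell(\cdot-t)=A\rho_0$, where $\rho_0$ is a probability density on $\R^k$ and $A\ge1$. Applying \eqref{eq:local} at each point $hx$ gives
\begin{multline*}
e^{-\sum_{h\in H}\beta(hx)}\,\gamma_\ell\big(\Psi(z)-y'(x)\big)\det D\Psi(z)\\
\le A^{|W\setminus V|}\prod_{h\in H}\rho(z^h)^{1/n}\prod_{u\in W}\rho_0(z_u)^{1-c_u}.
\end{multline*}
The right side does not depend on $x$. By \eqref{eq:finner} and the change of variables $z'=\Psi(z)$,
$$\int\sup_{x\in X}\Big[e^{-\sum_{h\in H}\beta(hx)}\gamma_\ell\big(z'-y'(x)\big)\Big]dz'\le A^{|W\setminus V|}.$$
Moving the integration over the coordinates in $W\setminus V$ inside the supremum can only decrease the left side. Replacing $H$ by $V$ in the exponent changes it by a factor $e^{o(|V|)}$. This proves the lemma.
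\end{proof}

Let $p$ be a large scale. A \emph{step at $p$} is a number $0<s\le e^{-\sqrt p}$. To it we associate the number $\tau$ defined by
\begin{equation}\label{eq:tau}
e^{-2s}=1-2\tau(1+p^{-2}),\qquad\text{so that}\qquad(1-2p^{-2})s\le\tau\le s .
\end{equation}

\begin{corollary}\label{cor:fine}
Let $s$ be a step at $p$. Let $v$ be $C^1$ with symmetric derivative $Dv\ge-\Id$, and let $f'$ be given by \eqref{eq:pert}. Suppose that $\chi\in C(X)$ satisfies
$$\dv v(z)\le n(\chi(x)-k)+p^{-2}e^{2\ell}|z-f^F(x)|^2\qquad\text{for all }x,z.$$
If $\beta$ has an $(f,\ell)$-code on $F$, then $\beta+\tau\chi+2ksp^{-2}$ is an $(f',\ell+s)$-length.
\end{corollary}
\begin{proof}
Take $w=v$ in \eqref{eq:local}, at the scale $\ell+s$. We have $\langle z-y,v(z)-v(y)\rangle\ge-|z-y|^2$. By \eqref{eq:tau}, the left side of \eqref{eq:local} is therefore at most $\gamma_\ell(z-y)e^{n(ks-k\tau+\tau\chi(x))}$.
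\end{proof}

We shall concatenate steps $s_j$ at scales $p_j\ge L$ with $p_{j+1}\ge p_j+s_j$. Comparison with integrals shows that, for $L$ large in terms of $C$,
\begin{equation}\label{eq:sums}
\sum_js_jp_j^{-3/2}\le\frac3{\sqrt L},\qquad\sum_js_jp_j^{-2}\le\frac2L,\qquad C\sum_js_je^{-\sqrt{p_j}}\le e^{-\sqrt L/2}.
\end{equation}

\section{Metric mean dimension, rate distortion function and posterior means}

\subsection{Metric mean dimension}
All metrics below are compatible with the topology of $X$. Put $d_F(x,x')=\max_{g\in F}d(gx,gx')$. Let $\#(X,d_F,\e)$ be the least size of an open cover by sets of $d_F$-diameter less than $\e$, and
$$S(X,G,d,\e)=\lim_{m\to\infty}\frac1{|F_m|}\log\#(X,d_{F_m},\e).$$
The upper and lower limits of $S(X,G,d,\e)/|\log\e|$ as $\e\to0$ are the metric mean dimensions $\umdim(X,G,d)$ and $\lmdim(X,G,d)$.

The value in our variational principle is the following topological invariant. Let $\mdim_*(X,G)\in[0,\infty]$ be the infimum of the numbers $a>0$ with this property:
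\begin{quote}
for every $k$, every observable $f:X\to I^k$, and all $\eta,L_0>0$, there are an observable $f'$ and a scale $L\ge L_0$ with $\|f'-f\|_\infty<\eta$ and $S(f',L)\le aL$.
\end{quote}

\subsection{Rate distortion functions}
Let $\mu\in M(X,G)$. Consider $X$-valued random variables $\xi$ and $Y_g$ ($g\in F$) such that $\xi$ has law $\mu$ and $\E\frac1n\sum_{g\in F}d(g\xi,Y_g)<\e$. Let $R_\mu(d,\e,F)$ be the infimum of the mutual information $\mathrm I(\xi;(Y_g)_{g\in F})$ over all such choices, and
$$R_\mu(d,\e)=\limsup_{m\to\infty}\frac{R_\mu(d,\e,F_m)}{|F_m|}.$$
All our arguments apply equally with $\liminf$ here. The upper and lower limits of $R_\mu(d,\e)/|\log\e|$ as $\e\to0$ are $\urdim(d,\mu)$ and $\lrdim(d,\mu)$. Taking $Y_g$ from the orbit of a chosen point in a member of an optimal cover gives $R_\mu(d,\e)\le S(X,G,d,\e)$. Hence
\begin{equation}\label{eq:easy}
\lrdim(d,\mu)\le\lmdim(X,G,d),\qquad\urdim(d,\mu)\le\umdim(X,G,d).
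\end{equation}

\begin{lemma}\label{lem:rd}
Suppose that the coordinates of $f:X\to I^k$ are $K$-Lipschitz for $d$. For every $\mu\in M(X,G)$ and $\ell\ge0$ there is an $(f,\ell)$-length $\beta$ with
$$\int\beta\,d\mu\le R_\mu(d,e^{-\ell})+k(K+1)+1 .$$
\end{lemma}
\begin{proof}
Choose $F$, $\xi$ and $(Y_g)$ with distortion less than $e^{-\ell}$ and mutual information at most $n(R_\mu(d,e^{-\ell})+1)$. Let $q$ be the law of $(f(Y_g))_{g\in F}$. With $\|\cdot\|_1$ the sum of the absolute values of the coordinates, put
$$\rho(z)=\Big(\frac{e^\ell}2\Big)^{kn}\int e^{-e^\ell\|z-\omega\|_1}dq(\omega),\qquad
\beta(x)=k-\frac1n\log\int e^{-e^\ell\|f^F(x)-\omega\|_1}dq(\omega).$$
The triangle inequality and $|t|\le(1+t^2)/2$ show that $\rho$ is an $(f,\ell)$-code for $\beta$. So $\beta$ is a length by Lemma \ref{lem:avg}.

Recall the Gibbs variational formula: for bounded Borel $c$,
\begin{equation}\label{eq:gibbs}
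-\log\int e^{-c}dq=\min_\pi\Big(\mathrm{KL}(\pi\|q)+\int c\,d\pi\Big),
\end{equation}
where $\pi$ runs over probability measures, and the minimizer is proportional to $e^{-c}q$. Test it with the conditional law of $(f(Y_g))_g$ given $\xi$, and take expectations. By the data-processing inequality, $n\int(\beta-k)\,d\mu\le \mathrm I(\xi;(Y_g)_g)+nkK$.
\end{proof}

\subsection{Posterior means}
A \emph{prior} is a nonzero finitely supported measure $q$ on $(I^k)^F$ of mass at most $1$. For a scale $\lambda$ put $\sigma=e^{-\lambda}$. Let $q_{\lambda,z}$ be the probability measure proportional to $e^{-|z-\omega|^2/2\sigma^2}dq(\omega)$, and define
\begin{gather*}
u_\lambda(z)=\frac1n\log\int e^{-|z-\omega|^2/2\sigma^2}dq(\omega)\le0,\\
v_\lambda(z)=\int(\omega-z)\,dq_{\lambda,z}(\omega),\qquad
J_\lambda(z)=\frac1{n\sigma^2}\int|z-\omega|^2dq_{\lambda,z}(\omega).
\end{gather*}
Note that $z+v_\lambda(z)\in(I^k)^F$.

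\begin{lemma}\label{lem:post}
For all $y,z$ and $0<\delta\le1/4$:
\begin{enumerate}
\item $v_\lambda=\nabla(n\sigma^2u_\lambda)$, $Dv_\lambda\ge-\Id$, $\dv v_\lambda\le n(J_\lambda-k)$ and $|v_\lambda|^2\le n\sigma^2J_\lambda$;
\item $J_\lambda\le-2u_\lambda$;
\item $\delta J_\lambda(z)\le(1+C\delta)\big(u_{\lambda-\delta}(y)-u_\lambda(y)\big)+C\delta^{-2}\dfrac{|z-y|^2}{n\sigma^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiation gives $Dv_\lambda=-\Id+\sigma^{-2}\mathrm{Cov}(q_{\lambda,z})$, and (1) follows. By \eqref{eq:gibbs} we have $-u_\lambda(z)=\frac1n\mathrm{KL}(q_{\lambda,z}\|q)+\frac12J_\lambda(z)$, which gives (2).

For (3), put $A^2=J_\lambda(z)$, $B^2=J_\lambda(y)$, $t^2=|z-y|^2/n\sigma^2$ and $\Delta=u_{\lambda-\delta}(y)-u_\lambda(y)\ge0$. Test \eqref{eq:gibbs} with $q_{\lambda,z}$ and with $q_{\lambda,y}$, and use Minkowski's inequality:
\begin{align*}
-u_{\lambda-\delta}(y)&\le-u_\lambda(z)-\tfrac12A^2+\tfrac12e^{-2\delta}(A+t)^2,\\
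-u_\lambda(z)&\le-u_\lambda(y)-\tfrac12B^2+\tfrac12(B+t)^2 .
\end{align*}
Adding, $(1-e^{-2\delta})A^2\le2\Delta+2(A+B)t+2t^2$. The case $z=y$ gives $\delta B^2\le2\Delta$. Since $2(A+B)t\le\delta^2(A^2+B^2)+2t^2/\delta^2$, we obtain $(2\delta-3\delta^2)A^2\le2(1+\delta)\Delta+4t^2/\delta^2$.
\end{proof}

\begin{lemma}\label{lem:prior}
If $\beta$ has an $(f,p)$-code on $F$, then there is a prior such that
$$u_\lambda(f^F(x))\ge-\min\{\beta(x),kp\}-C\qquad(x\in X,\ \lambda\le p).$$
If the last coordinate of $f$ is bounded by $3e^{-p}$, the prior can be supported on words whose last coordinate vanishes at every site.
\end{lemma}
\begin{proof}
Let $\rho$ be the code, and let $\mathcal Q$ be the set of $p$-cubes meeting $(I^k)^F$. For each $Q\in\mathcal Q$, put the mass $\frac12\big(\int_Q\rho+|\mathcal Q|^{-1}\big)$ at a point $\omega_Q\in Q\cap(I^k)^F$. If $f^F(x)\in Q$, then by \eqref{eq:cube} this mass is at least $e^{-n(\min\{\beta(x),kp\}+C)}$. Moreover $|f^F(x)-\omega_Q|^2\le Cne^{-2p}$. In the second situation, this last bound persists when the last coordinates of $\omega_Q$ are set to zero.
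\end{proof}

Given a large scale $p$ and a prior, we use the grid
\begin{equation}\label{eq:grid}
\delta=p^{-1/2},\qquad\lambda_i=\sqrt p+i\delta,\qquad\sigma_i=e^{-\lambda_i}\qquad(0\le i\le N),
\end{equation}
where $N$ is maximal with $\lambda_N\le p-\sqrt p$. Thus $p-2\sqrt p-1\le N\delta\le p$. We write $u_i,v_i,J_i$ for $u_{\lambda_i},v_{\lambda_i},J_{\lambda_i}$.

\section{The double variational principle}

\begin{theorem}\label{thm:main}
For every action of a countably infinite amenable group $G$ on a compact metrizable space $X$,
\begin{align*}
\mdim_*(X,G)&=\min_d\sup_{\mu\in M(X,G)}\lrdim(d,\mu)=\min_d\sup_{\mu\in M(X,G)}\urdim(d,\mu)\\
&=\min_d\lmdim(X,G,d)=\min_d\umdim(X,G,d).
\end{align*}
One compatible metric attains all four minima.
\end{theorem}

\subsection{The lower bound}
Each invariant measure has its own favorable scales. We shall merge these into one scale that serves all of them.

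\begin{lemma}\label{lem:stepA}
Let $p$ be sufficiently large in terms of $k$, and let $s$ be a step at $p$. Let $p=\ell_1\le\dots\le\ell_r$, and let $\beta_j$ be an $(f,\ell_j)$-length for each $j$. Then there are an observable $f'$ with $\|f'-f\|_2\le Cse^{-\sqrt p}$ and $(f',\ell_j+s)$-lengths $\beta_j'$ such that, for all $\mu\in M(X,G)$,
$$\int\beta_j'\,d\mu\le\int\beta_j\,d\mu+\frac sp\int\beta_1\,d\mu+Csp^{-1/2}.$$
\end{lemma}
\begin{proof}
Choose a window $F$ on which each $\tilde\beta_j=\bar\beta_j+s/p$ has an $(f,\ell_j)$-code. Take the prior of Lemma \ref{lem:prior} for $\tilde\beta_1$, and set $v=\frac1N\sum_{i=1}^Nv_i$. Let $y=f^F(x)$. When Lemma \ref{lem:post}(3) is summed over $i$, the differences telescope to
$$u_0(y)-u_N(y)\le\min\{\tilde\beta_1(x),kp\}+C.$$
Since $C\delta^{-3}\sigma_N^{-2}\le p^{-2}e^{2p}$, we obtain
$$\frac1N\sum_{i=1}^NJ_i(z)\le\frac{\min\{\tilde\beta_1(x),kp\}}p+Cp^{-1/2}+\frac{p^{-2}e^{2p}|z-y|^2}n .$$
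By Lemma \ref{lem:post}(1), Corollary \ref{cor:fine} applies at every scale $\ell_j$, with $\chi=\tilde\beta_1/p+Cp^{-1/2}\ge0$. It gives the lengths $\beta'_j$. Taking $z=y$ above shows that $|v(y)|^2\le Cne^{-2\sqrt p}$, so \eqref{eq:disp} gives the bound on $\|f'-f\|_2$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $a>0$. Suppose that for each $k$, a dense set of observables $f:X\to I^k$ has the following property: for every $L$ and every $\mu\in M(X,G)$, there are $\ell\ge L$ and an $(f,\ell)$-length $\beta$ with $\int\beta\,d\mu<a\ell$. Then $\mdim_*(X,G)\le a$.
\end{proposition}
\begin{proof}
Fix such an $f$ and a large $L$. By compactness of $M(X,G)$, finitely many pairs $(\ell_j,\beta_j)$, $1\le j\le r$, suffice for all $\mu$. The vectors $\big(\int\beta_j\,d\mu-a\ell_j\big)_j$ then form a compact convex set disjoint from $[0,\infty)^r$. Separate the two sets by a hyperplane and discard the indices of weight zero. We get weights $c_j>0$ of sum $1$ such that, with $\alpha=a$,
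\begin{equation}\label{eq:weighted}
\sum_jc_j\int\beta_j\,d\mu\le\alpha\sum_jc_j\ell_j\qquad\text{for all }\mu\in M(X,G).
\end{equation}
Order the indices so that $p=\ell_1$ is the smallest scale.

Suppose $r\ge2$. Apply Lemma \ref{lem:stepA} with $s=\min\{e^{-\sqrt p},\,pc_1/(1-c_1)\}$, and define new weights
$$c_1'=\frac{p+s}pc_1-\frac sp,\qquad c_j'=\frac{p+s}pc_j\quad(j\ge2).$$
They are nonnegative and have sum $1$. Moreover
\begin{align*}
\sum_jc_j'\int\beta_j'\,d\mu&\le\frac{p+s}p\sum_jc_j\int\beta_j\,d\mu+Csp^{-1/2},\\
\sum_jc_j'(\ell_j+s)&=\frac{p+s}p\sum_jc_j\ell_j .
\end{align*}
So \eqref{eq:weighted} holds for the new data, with $\alpha+Csp^{-3/2}$ in place of $\alpha$.

Repeat this operation. It preserves the ratio $(1-c_1)/\ell_1$, and infinitely many full steps would send $\ell_1$ to infinity. Hence $c_1$ becomes zero after finitely many steps. We then discard the first index and continue until one index is left. By \eqref{eq:sums} and \eqref{eq:Pbeta}, we arrive at an observable $f'$ and a scale $\ell\ge L$ with
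$$\|f'-f\|_2\le e^{-\sqrt L/2},\qquad P(f',\ell)\le(a+CL^{-1/2})\ell .$$
Lemmas \ref{lem:basic} and \ref{lem:clip} give $f''$ with $\|f''-f\|_\infty\le e^{-\sqrt L/8}$ and $S(f'',\ell)\le(a+CL^{-1/2})\ell$. Since $L$ is arbitrarily large, the proposition follows.
\end{proof}

Lipschitz observables are dense. By Lemma \ref{lem:rd}, they satisfy the hypothesis of Proposition \ref{prop:crit} for each $a>\sup_\mu\lrdim(d,\mu)$. Thus we have proved:

\begin{proposition}\label{prop:lower}
Every compatible metric $d$ satisfies
$$\mdim_*(X,G)\le\sup_{\mu\in M(X,G)}\lrdim(d,\mu).$$
\end{proposition}

\subsection{The upper bound}
We now pass from one favorable scale to all scales. For this, each window must choose the scale of its own field. In the next lemma and proposition, the constants may also depend on $b$.

\begin{lemma}\label{lem:stepB}
Let $b>0$, let $p$ be sufficiently large in terms of $k$ and $b$, and let $s$ be a step at $p$. Let $0\le\alpha\le b-p^{-1/8}$, $B\ge0$ and $2\le\ell_*\le p^{1/3}$, and let $\Lambda\subset[p,\infty)$ be finite. Suppose that $f:X\to I^k$ satisfies
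$$P(f,p)\le\alpha p,\qquad P(f,\ell)\le b\ell+B\quad(\ell_*\le\ell\le p).$$
Then there is an observable $f'$ such that:
\begin{enumerate}
\item $\|f'-f\|_2\le Cse^{-\sqrt p}$;
\item $P(f',\ell+s)\le P(f,\ell)+s(\alpha+Cp^{-1/2})$ for $\ell\in\Lambda$;
\item $P(f',\ell)\le b\ell+B+sp^{-2}$ for $\ell_*\le\ell\le p+s$;
\item if the last coordinate of $f$ is bounded by $3e^{-p}$, then that of $f'$ is obtained from it by multiplication by $1-\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=\exp(p^{1/4})$. It exceeds any fixed power of $p$, while $\tau\le M^{-3}$. Take $F=F_m$ with $m$ so large that $n\ge M^2/s$ and the following constants have codes on $F$:
\begin{itemize}
\item $\alpha p+1$, at the scale $p$;
\item $P(f,\ell)+sp^{-3}$, at each scale $\ell\in\Lambda$;
\item $b\ell+B+sp^{-3}$, at each scale $\ell\in[\ell_*,p]$. We call this code $\rho_\ell$.
\end{itemize}
The last requirement reduces to finitely many scales by Lemma \ref{lem:basic}(3).

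Take the prior $q$ of Lemma \ref{lem:prior} for the constant $\alpha p+1$, in its second form when that applies. Use the grid \eqref{eq:grid}. Put $\alpha_0=\alpha+C_0\delta$ and $U_i=u_i+\alpha_0i\delta$. For a suitable constant $C_0$ we have
\begin{equation}\label{eq:ends}
U_0\le0\ \text{ everywhere},\qquad U_N\ge1\ \text{ on }f^F(X).
\end{equation}
Let $\zeta_1,\dots,\zeta_N$ be independent random variables with a smooth density that is bounded by $2$ and supported in $(0,1)$. For $0\le j\le N$ define
$$\phi_j(z)=\E\max\Big(\{0\}\cup\big\{n\sigma_i^2\big(U_i(z)-\zeta_i/p\big):1\le i\le j\big\}\Big),\qquad w_j=\nabla\phi_j .$$
Let $\pi_{ij}(z)$ be the probability that this maximum is attained at $i$. Then $w_j=\sum_{i=1}^j\pi_{ij}v_i$. Put
$$K_j=\sum_{i=1}^j\pi_{ij}=1-\prod_{i=1}^j\mathbb P\big(\zeta_i\ge pU_i\big).$$

\begin{claim}\label{claim}
At every point $z$, and for every $j$:
\begin{enumerate}
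\item[(a)] if $\pi_{ij}>0$, then $J_i\le\alpha_0+C\delta$ and $|v_i|\le C\sigma_i\sqrt n$;
\item[(b)] $Dw_j\ge-K_j\Id$ and $\dv w_j\le n\big(K_j(\alpha_0+C\delta-k)+1/M\big)$;
\item[(c)] $|\nabla K_j|\le Cp^3/(\sigma_j\sqrt n)$;
\item[(d)] $|w_N-w_j|\le Cp^4\sigma^*\sqrt n$, where $\sigma^*=\max\big(\{0\}\cup\{\sigma_i:i>j,\ U_i>0\}\big)$.
\end{enumerate}
\end{claim}
\begin{proof}[\bf Proof of Claim \ref{claim}]
(a) If $\pi_{ij}>0$, then $U_i>0$. Since $\sigma_{i-1}>\sigma_i$, comparison with the term of index $i-1$ gives $U_{i-1}\le U_i+1/p$. For $i=1$ this follows from \eqref{eq:ends}. Hence $u_{i-1}-u_i\le\alpha_0\delta+\delta^2$. Now apply Lemma \ref{lem:post}(3) with $y=z$, and then Lemma \ref{lem:post}(1).

(b) We have $\phi_j=\Theta(n\sigma_1^2U_1,\dots,n\sigma_j^2U_j)$, where $\Theta$ is smooth and convex and $\partial_i\Theta=\pi_{ij}$. The bound on the density gives $0\le\partial_i^2\Theta\le2p/(n\sigma_i^2)$. Also $\partial_i^2\Theta=0$ wherever the nonnegative function $\partial_i\Theta$ vanishes. Now
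$$Dw_j=\sum_i\pi_{ij}Dv_i+\sum_{i,l}(\partial_i\partial_l\Theta)\,v_iv_l^{T}.$$
The second sum is positive semidefinite. By (a), its trace is at most
$$\Big(\sum_i(\partial_i^2\Theta)^{1/2}|v_i|\Big)^2\le CN^2p\le Cp^4\le n/M .$$
The first sum is controlled by (a) and Lemma \ref{lem:post}(1).

(c) Only the indices with $U_i>0$ contribute to $\nabla K_j$. For these, $J_i\le-2u_i\le2\alpha_0p$, and so $|\nabla U_i|\le C\sqrt p/(\sigma_i\sqrt n)$. Each of them contributes at most $2p|\nabla U_i|$, and $N\le p^{3/2}$.

(d) Each of $w_N$ and $w_j$ is the expectation of $v_i$ at the maximizing index, the value being $0$ when the maximum is $0$. The two choices differ only when the index chosen for $w_N$ exceeds $j$. In that case its field has norm at most $C\sigma^*\sqrt n$. If moreover the index chosen for $w_j$ is $i\le j$, then
$$0<\sigma_i^2(U_i-\zeta_i/p)\le\alpha_0p(\sigma^*)^2 .$$
This event has probability at most $Cp^2(\sigma^*/\sigma_i)^2$, so it contributes at most $Cp^2\sigma^*\sqrt n$. Summing over $i$ finishes the proof of the claim.
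\end{proof}

Let $v=w_N$, and define $f'$ by \eqref{eq:pert}. By \eqref{eq:ends}, $K_N(y)=1$ for $y\in f^F(X)$. Thus $y+v(y)$ is a convex combination of points in the support of $q$. So $f'$ is an observable and (4) holds. Item (1) follows from (a) and \eqref{eq:disp}.

\emph{Fine scales.} Let $\ell\ge p-1$ and $y=f^F(x)$. By (c),
$$1-K_N(z)\le Cp^3e^{-\sqrt p}\big(1+e^{2\ell}|z-y|^2/n\big).$$
Together with (b), this shows that Corollary \ref{cor:fine} applies at the scale $\ell$, with the constant $\chi=\alpha+C\delta$. For $\ell\in\Lambda$ we obtain (2). Using the codes $\rho_\ell$ for $p-s\le\ell\le p$, and the inequality $\alpha+C\delta\le b$, we obtain (3) on $[p,p+s]$.

\emph{Coarse scales.} Fix $\ell\in[\ell_*,p]$ and put $r=e^{-\ell}$. Let $j$ be the largest index in $\{1,\dots,N\}$ with $\sigma_j\ge Mr$, and $j=0$ if there is none. We apply Lemma \ref{lem:avg} with $w=w_j$. Fix $x$ and $z$, and put $y=f^F(x)$ and $t=|z-y|/(r\sqrt n)$. The left side of \eqref{eq:local} is $\Gamma=\gamma_\ell(z-y)e^{\tau E}$, where
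$$E=\dv w_j(z)-r^{-2}\langle z-y,w_j(z)-w_j(y)\rangle-r^{-2}\langle z-y,w_j(y)-v(y)\rangle .$$
Let $\sigma^*$ be as in (d) at the point $y$, so that $\sigma^*<Mr$. By (b) and (d), $E\le n(C+t^2+Cp^4Mt)$. Since $\tau\le M^{-3}$,
\begin{equation}\label{eq:crude}
\Gamma\le(2\pi)^{-kn/2}\exp\big(n(k\ell+1-t^2/4)\big).
\end{equation}
We distinguish three cases.

\emph{Case 1: $t\ge p$.} Since $r\le e^{-2}$, we have $|z|^2\le2kn+t^2n/4$. Also $t^2/8\ge k\ell+k+1$. Hence \eqref{eq:crude} gives $\Gamma\le\gamma_0(z)$.

\emph{Case 2: $\sigma^*>r/M$.} There is an index $i$ with $r/M<\sigma_i<Mr$ and $U_i(y)>0$. Thus $\ell>\lambda_i-p^{1/4}\ge\sqrt p/2$ and $u_i(y)\ge-\alpha_0(\ell+p^{1/4})$. Let $\rho^*$ be the convolution of $q$ with the Gaussian density of covariance $(2Mr)^2\Id$. The inequality $|z-\omega|^2\le2|z-y|^2+2|y-\omega|^2$ gives
$$\rho^*(z)\ge(2\pi)^{-kn/2}\exp\Big(n\big(k\ell-k\log(2M)-t^2/4+u_i(y)\big)\Big).$$
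By \eqref{eq:crude},
$$\Gamma\le e^{n(\alpha_0\ell+Cp^{1/4})}\rho^*(z)\le e^{nb\ell}\rho^*(z),$$
because $(b-\alpha_0)\ell\ge p^{3/8}/4$.

\emph{Case 3: $t<p$ and $\sigma^*\le r/M$.} Let $K$ be the largest multiple of $1/\lceil M\rceil$ not exceeding $K_j(y)$. By (c), $|K_j-K|\le Cp^4/M$ on the segment from $y$ to $z$. (If $j=0$, both $K_j$ and $K$ vanish.) So (b) and (d) give
$$E\le n\big(K(\alpha_0+C\delta-k+t^2)+Cp^6/M\big).$$
Put $\ell'=\ell-\tau K$. If $K>0$, then $j\ge1$ and $\ell\ge\sqrt p+p^{1/4}$. Hence $\ell'\in[\ell_*,p]$ in all cases. From $1-e^{-2\tau K}\ge2\tau K-2\tau^2$ we get
$$\gamma_\ell(z-y)\le\gamma_{\ell'}(z-y)\exp\big(n\tau(kK-Kt^2+\tau t^2)\big).$$
Multiply by $e^{\tau E}$, and use $\alpha_0+C\delta\le b$ and the code $\rho_{\ell'}$:
$$\Gamma\le\gamma_{\ell'}(z-y)\,e^{n\tau(bK+Cp^6/M)}\le e^{n(b\ell+B+2sp^{-3})}\rho_{\ell'}(z).$$

For our fixed $\ell$, at most $M+4$ functions $\gamma_0,\rho^*,\rho_{\ell'}$ occur in the three cases. Let $\rho$ be their average. Since $\log(M+4)\le nsp^{-3}$, condition \eqref{eq:local} holds with the constant $\beta=b\ell+B+3sp^{-3}$. Lemma \ref{lem:avg} now gives (3) on $[\ell_*,p]$.
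\end{proof}

\begin{proposition}\label{prop:extend}
Given $k$ and $0<a<b$, there is $L_0(k,a,b)$ with the following property. Let $L\ge L_0$, $T>0$ and $B\ge0$, and let $\Lambda\subset[L,\infty)$ be finite. Suppose that $f:X\to I^k$ satisfies
$$S(f,L)\le aL,\qquad S(f,\ell)\le a\ell+B\quad(L^{1/3}\le\ell\le L).$$
Then there is an observable $f'$ with $\|f'-f\|_\infty\le e^{-\sqrt L/8}$ such that:
\begin{enumerate}
\item $S(f',\ell)\le b\ell+B$ for $L^{1/3}\le\ell\le L+T$;
\item $S(f',\ell+T)\le S(f,\ell)+bT+(b-a)\ell$ for $\ell\in\Lambda$;
\item if the last coordinate of $f$ is bounded by $e^{-L}$, then that of $f'$ is obtained from it by multiplication by a constant in $[e^{-2T},1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $b'=(a+b)/2$ and $\ell_*=L^{1/3}$. By Lemma \ref{lem:basic}, for large $L$ the hypotheses of Lemma \ref{lem:stepB} hold at $p=L$, with $b'$ in place of $b$ and $\alpha=a+C/L$.

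Apply that lemma repeatedly. Each time, take the step $s=\min\{e^{-\sqrt p},L+T-p\}$ and the finite set $\{p\}\cup(\Lambda+p-L)$, and then replace $p$ by $p+s$. One step increases $\alpha$ by at most $Csp^{-3/2}$ and $B$ by at most $sp^{-2}$. By \eqref{eq:sums} we always have $\alpha\le a+CL^{-1/2}\le b'-p^{-1/8}$, so the process can continue.

After finitely many steps, $p=L+T$. The resulting observable $\tilde f$ satisfies $\|\tilde f-f\|_2\le e^{-\sqrt L/2}$ and
\begin{align*}
P(\tilde f,\ell)&\le b'\ell+B+1&&(\ell_*\le\ell\le L+T),\\
P(\tilde f,\ell+T)&\le P(f,\ell)+b'T&&(\ell\in\Lambda).
\end{align*}
Let $f'$ be obtained from $\tilde f$ by Lemma \ref{lem:clip}. Then $S(f',\ell)\le P(\tilde f,\ell)+C+\ell/L$, which gives (1) and (2) for large $L$.

Consider the situation of (3). When the scale $p$ is reached, the last coordinate is bounded by $e^{-L-\sum\tau}$, the sum being over the earlier steps. By \eqref{eq:tau} and \eqref{eq:sums}, this is at most $3e^{-p}$. So Lemma \ref{lem:stepB}(4) applies at every step, and the total factor is $\prod(1-\tau)\ge e^{-2T}$. This coordinate moves by at most $e^{-L}$, so Lemma \ref{lem:clip} does not alter it.
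\end{proof}

\begin{corollary}\label{cor:all}
Let $a>\mdim_*(X,G)$, let $f$ be an observable, and let $\eta>0$. There is a constant $B$ such that, for every $L^*>0$, some observable $f'$ satisfies
$$\|f'-f\|_\infty<\eta,\qquad S(f',\ell)\le a\ell+B\quad(0\le\ell\le L^*).$$
\end{corollary}
\begin{proof}
Choose $a'$ with $\mdim_*(X,G)<a'<a$. Choose $f_0$ within $\eta/2$ of $f$, and $L\ge L_0(k,a',a)$, such that $S(f_0,L)\le a'L$ and $e^{-\sqrt L/8}<\eta/2$. We have $S(f_0,\ell)\le kL+C$ for all $\ell\le L$. Apply Proposition \ref{prop:extend}(1) with $B=kL+C$ and $T=L^*$. On $[0,L^{1/3}]$ the required bound follows from Lemma \ref{lem:basic}(1).
\end{proof}

It matters that $B$ does not depend on $L^*$. In the next proof, we push this constant down to scales at which it is negligible.

\begin{proposition}\label{prop:upper}
There is a compatible metric $d$ with $\umdim(X,G,d)\le\mdim_*(X,G)$.
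\end{proposition}
\begin{proof}
We may assume that $a_*=\mdim_*(X,G)$ is finite. Let $(\varphi_k)$ be a sequence in $C(X,I)$ every tail of which is dense. We construct observables $f_k:X\to I^k$ and scales $L_k$ with
\begin{equation}\label{eq:ind}
S(f_k,\ell)\le(a_*+4/k)\ell\qquad(L_k^{1/3}\le\ell\le L_k).
\end{equation}
Each $L_k$ will be at least $L_0(k+1,a_*+5/k,a_*+6/k)$. It will also be so large that the constant of Lemma \ref{lem:basic}, for dimension $k+1$, is at most $L_k^{1/3}/k$. For $k=1$, apply Corollary \ref{cor:all} to $\varphi_1$ with $a=a_*+1$, and take $L^*=L_1\ge B^3$.

Suppose that $f_k$ and $L=L_k$ have been chosen. Apply Corollary \ref{cor:all} to $(f_k,\varphi_{k+1})$, with $\eta=e^{-L}$ and $a=a_*+1/(k+1)$, and let $B$ be its constant. Choose $T$ so large that $T/k$ exceeds $B+a_*+3$ plus twice the constant of Lemma \ref{lem:basic}. Then choose $L_{k+1}$ as large as required above, and with
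\begin{equation}\label{eq:growth}
L_{k+1}^{1/3}\ge16(L+T).
\end{equation}
Only now do we take the approximation $(h,\psi):X\to I^k\times I$ of $(f_k,\varphi_{k+1})$ given by the corollary, for $L^*=L_{k+1}+1$.

Put $f=(h,e^{-L}\psi)$. Then $\|f-(f_k,0)\|_\infty\le e^{-L}$. Use Lemma \ref{lem:basic}(2) to compare $f$ with $(f_k,0)$ and with $(h,\psi)$:
\begin{align*}
S(f,\ell)&\le(a_*+5/k)\ell&&(L^{1/3}\le\ell\le L),\\
S(f,\ell)&\le\big(a_*+1/(k+1)\big)\ell+B+C&&(0\le\ell\le L^*).
\end{align*}
Apply Proposition \ref{prop:extend} to $f$, with the rates $a_*+5/k$ and $a_*+6/k$, additive constant $0$, the above $T$, and $\Lambda=\Z\cap[L,L^*]$. Call the result $f_{k+1}$.

For $L+T\le\ell\le L_{k+1}$, use part (2) of that proposition at $\lceil\ell-T\rceil$, together with Lemma \ref{lem:basic}(2). By the choice of $T$,
$$S(f_{k+1},\ell)\le\Big(a_*+\frac3{k+1}\Big)(\ell-T)+\Big(a_*+\frac7k\Big)T .$$
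In view of \eqref{eq:growth}, this gives \eqref{eq:ind} for $k+1$. Combined with part (1), it also gives
\begin{equation}\label{eq:range}
S(f_{k+1},\ell)\le(a_*+7/k)\ell\qquad(L_k^{1/3}\le\ell\le L_{k+1}).
\end{equation}
Moreover $\|f_{k+1}-(f_k,0)\|_\infty\le2e^{-\sqrt{L_k}/8}$. By part (3), the last coordinate of $f_{k+1}$ is $c\psi$ for a constant $c\ge e^{-L_k-2T}$. This completes the inductive step.

Regard the $f_k$ as maps into $\ell^\infty$ by appending zeros. They converge uniformly to a continuous map $f_\infty$, and $\|f_\infty-f_k\|_\infty\le4e^{-\sqrt{L_k}/8}$. By \eqref{eq:growth}, the $(k+1)$-st coordinate of $f_\infty$, divided by the constant $c$ of that step, is within $5e^{-L_k}$ of $\varphi_{k+1}$. For $x\ne x'$ there are infinitely many $k$ with $|\varphi_k(x)-\varphi_k(x')|>1$. Hence $f_\infty$ is injective, and
$$d(x,x')=\|f_\infty(x)-f_\infty(x')\|_\infty$$
is a compatible metric.

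Let $k$ be large and $L_k^{1/3}\le\ell\le L_{k+1}^{1/3}$. Then $\|f_\infty-f_{k+1}\|_\infty\le e^{-\ell}$. So the preimage of an $\ell$-cube under $f_{k+1}^F$ has $d_F$-diameter at most $3e^{-\ell}$. Enlarging these sets slightly to open sets and using \eqref{eq:range}, we get
$$S(X,G,d,4e^{-\ell})\le(a_*+7/k)\ell .$$
These intervals cover all large $\ell$, and therefore $\umdim(X,G,d)\le a_*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lower} and \eqref{eq:easy}, for every $d$ each of the four quantities lies between $\mdim_*(X,G)$ and $\umdim(X,G,d)$. For the metric of Proposition \ref{prop:upper}, these two bounds coincide.
\end{proof}

\section{Ergodic measures and mean dimension}

Let $E(X,G)\subset M(X,G)$ be the set of ergodic measures.

\begin{theorem}\label{thm:erg}
For every action of a countably infinite amenable group,
$$\mdim_*(X,G)=\min_d\sup_{\nu\in E(X,G)}\urdim(d,\nu),$$
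and the metric of Proposition \ref{prop:upper} attains the minimum.
\end{theorem}
\begin{proof}
Fix $d$, and let $a>a_0>\sup_{\nu\in E(X,G)}\urdim(d,\nu)$. By \eqref{eq:easy} and Proposition \ref{prop:upper}, it suffices to show that $\mdim_*(X,G)\le a$. We check the hypothesis of Proposition \ref{prop:crit} for a Lipschitz observable $f$.

Let $\mu=\int\nu\,d\Pi(\nu)$ be an ergodic decomposition, and let $\e>0$. For an integer $\ell$, let $A_\ell$ be the open set of those $\nu\in M(X,G)$ for which some $(f,\ell)$-length has integral less than $a_0\ell$. By Lemma \ref{lem:rd}, each ergodic measure lies in $A_\ell$ for all large $\ell$. So $\Pi(A_\ell)>1-\e$ for all large $\ell$. Fix such an $\ell$. Since $M(X,G)$ is second countable, there are finitely many $(f,\ell)$-lengths $\beta_1,\dots,\beta_r$ with
$$\Pi\Big\{\nu:\min_{1\le j\le r}\int\beta_j\,d\nu<a_0\ell\Big\}>1-\e .$$
Add to them the constant length $\beta_0=k\ell+C$.

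For $F=F_m$ with $m$ large, each $\bar\beta_j+1$ has a code on $F$. The average of these codes is a code for $\beta=\min_{0\le j\le r}\bar\beta_j+2$. So $\beta$ is a length by Lemma \ref{lem:avg}. By the mean ergodic theorem and dominated convergence, as $m\to\infty$,
$$\int\beta\,d\mu\longrightarrow\int\min_{0\le j\le r}\Big(\int\beta_j\,d\nu\Big)d\Pi(\nu)+2\le a_0\ell+\e(k\ell+C)+2 .$$
The right side is less than $a\ell$ when $\e$ is small and $\ell$ is large.
\end{proof}

Coding by a finite partition of small diameter shows that $R_\nu(d,\e)$ is at most the entropy of $\nu$. This gives the following consequence, in which the topological entropy may be infinite.

\begin{corollary}
If every ergodic measure of $(X,G)$ has finite entropy, then $\umdim(X,G,d)=0$ for some compatible metric $d$.
\end{corollary}

Finally, we compare $\mdim_*$ with other invariants. For a finite open cover $\mathcal V$, let $\mathrm{ord}(\mathcal V,x)+1$ be the number of its members containing $x$. The dynamical dimension \cite{Mey} is
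$$\dim(X,G)=\sup_{\mathcal U}\ \inf_{\mathcal V\text{ refining }\mathcal U}\ \sup_{\mu\in M(X,G)}\int\mathrm{ord}(\mathcal V,x)\,d\mu(x),$$
where $\mathcal U$ and $\mathcal V$ run over finite open covers. We use two known facts. First, $\mdim(X,G)\le\lmdim(X,G,d)$ for every $d$ (\cite[Theorem 4.2]{LW}; see \cite{Li} for general groups). Second, $\mdim(X,G)=\dim(X,G)$ for actions with the uniform Rokhlin property \cite[Theorems 9.1 and 9.2]{Mey}.

\begin{corollary}\label{cor:urp}
For every action of a countably infinite amenable group,
$$\mdim(X,G)\le\mdim_*(X,G)\le\dim(X,G).$$
Hence all the minima in Theorems \ref{thm:main} and \ref{thm:erg} equal $\mdim(X,G)$ whenever $\mdim(X,G)=\dim(X,G)$, and in particular whenever the action has the uniform Rokhlin property.
\end{corollary}
\begin{proof}
The first inequality follows from Theorem \ref{thm:main}. For the second, let $a>\dim(X,G)$, let $f$ be an observable, and let $\eta>0$. Choose a cover $\mathcal V$ by nonempty open sets on each of which $f$ oscillates by less than $\eta$, such that $\int\mathrm{ord}(\mathcal V,x)\,d\mu\le a$ for all $\mu\in M(X,G)$. Take points $x_V\in V$ and a partition of unity $(\psi_V)$ with $\operatorname{supp}\psi_V\subset V$. Then $f'=\sum_V\psi_Vf(x_V)$ is an observable within $\eta$ of $f$.

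The function $o(x)=\#\{V:x\in\operatorname{supp}\psi_V\}-1$ is upper semicontinuous and at most $\mathrm{ord}(\mathcal V,x)$. The point $f'(x)$ lies in the convex hull of $o(x)+1$ of the points $f(x_V)$. There are at most $2^{|\mathcal V|}$ such hulls, and this one meets at most $Ae^{o(x)\ell}$ $\ell$-cubes, where $A$ is independent of $x$ and $\ell$. By \eqref{eq:birk},
$$S(f',\ell)\le a\ell+\log\big(2^{|\mathcal V|}A\big)\qquad(\ell\ge0).$$
Therefore $\mdim_*(X,G)\le a$.
\end{proof}

\end{document}
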